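\documentclass[onecolumn,12pt,journal,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tx}{\tilde{\mathbf{x}}}

\begin{document}

\title{Fundamental Computation-Latency Tradeoff in Wireless MapReduce: The Interference Penalty Decays Exponentially}
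\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In wireless MapReduce, $K$ full-duplex nodes map every input file $r$ times and then exchange the results over an interference network. The \emph{interference penalty} is the relative amount by which the minimum normalized delivery time (NDT) exceeds the NDT of interference-free links. In large single-antenna networks the best known schemes have penalty $1/r$, whereas the known lower bounds are exponentially small in $r$. This paper shows that the true decay is exponential and finds its exponent. Let each node have $M$ transmit and $N$ receive antennas, and let $\theta=N/(M+N)$. For every $K$ and every integer $r\le\theta(K-1)$, the penalty equals $\binom{\lfloor\theta(K-1)\rfloor}{r}/\binom{K-1}{r}$ up to factors that are polynomial in $r$ and independent of $K$. With single antennas it never exceeds $1/(2^r-1)$. As $K\to\infty$ with an integer $r$ fixed, the achievable NDT is within a factor $5/4$ of the optimum for all $M$ and $N$. The scheme treats the exchange as a cooperative X-multicast channel and serves cooperation groups of all sizes together, so that they share one interference space. The results hold for fading channels and for almost all static channels.
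\end{abstract}

\section{Introduction}
\subsection{Motivation}
A MapReduce job \cite{dean} has three phases. The nodes first map their input files to intermediate values, then shuffle these values among themselves, and finally reduce them to outputs. The shuffle is often the bottleneck. It can be shortened by mapping every file at $r$ nodes, where $r$ is called the computation load \cite{cdc}.

On a wireless medium this redundancy helps in two ways. Nodes that hold the same value can transmit it jointly, and each of them can cancel it from its own received signal. For single-antenna nodes these two operations remove all interference once $r\ge K/2$ \cite{lcw}. Such a load is unaffordable in a large network. When $r$ is much smaller than $K$, a value can be zero-forced or cancelled at only a few nodes, and it interferes with all the others.

This paper asks how fast the cost of that interference falls as $r$ grows. The answer determines how much redundant computation makes a shared medium almost as fast as separate links.

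\subsection{Related Works}
Splitting data according to the set of nodes that store it goes back to coded caching \cite{mn}, and was applied to cooperating transmitters in \cite{mnic}. Xu, Tao and Liu \cite{xu} considered storage at both ends of an interference network, and Cao, Tao, Xu and Liu \cite{cao} developed this approach for multiple antennas. Their key idea is that a storage pattern turns the network into a \emph{cooperative X-multicast channel}. The transmitters that hold a piece of data form a cooperation group, which neutralizes interference, and the receivers that hold it join its destination in a multicast group. These works deliver the pieces separately for each pair of group sizes. The X-multicast channel without cooperation was solved in \cite{hnd}.

The tradeoff between computation and communication on a shared link was found in \cite{cdc}. Li, Chen and Wang \cite{lcw} introduced the full-duplex wireless problem and showed that one-shot linear schemes attain exactly $\min\{K,2r\}$ degrees of freedom (DoF) in total. Interference alignment does much better for small $r$ \cite{bcww,bww}. In particular, the NDT achieved by Bi, Wigger and Wu \cite{bww} tends to $1+1/r$ times the interference-free value as $K\to\infty$. Combining alignment with zero forcing gives further gains in certain parameter ranges \cite{bww,bw}, and Bi and Wigger \cite{bw} showed that transmitter cooperation is necessary for optimality. The lower bound in \cite{bww}, on the other hand, exceeds the interference-free value only by a term that is exponentially small in $r$. To our knowledge, no scheme with a penalty of smaller order than $1/r$ was known for large networks. Half-duplex nodes are studied in \cite{half}.

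Several tools are borrowed from elsewhere. Beamforming along monomials in the channel coefficients is due to Cadambe and Jafar \cite{cj}, and its static version to Motahari \emph{et al.} \cite{real}. Derivatives with respect to channel coefficients are used in \cite{aev} to test decodability under cooperation, while here they enter the precoders. Exterior algebra has been used to organize symbols shared by subsets of nodes in storage codes \cite{det,multi}. Our neutralization identity rests on Euler's formula for homogeneous forms and on Taylor's formula in operator form.

\subsection{Our Contribution}
We apply the cooperative X-multicast viewpoint of \cite{xu,cao} to wireless MapReduce with arbitrary numbers of nodes and antennas. The findings are as follows.

$\bullet$ \emph{An achievable NDT}: A node that holds a value can join either its cooperation group or its multicast group. We use all of these choices simultaneously, with precoders under which they create interference in the same small space. For single antennas there are $2^r-1$ choices with a nonempty cooperation group, and the penalty drops from $1/r$ to at most $1/(2^r-1)$.

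$\bullet$ \emph{The order of the interference penalty}: We prove a lower bound that allows arbitrary file assignments and nonlinear codes. The two bounds on the penalty agree up to a polynomial in $r$, uniformly in $K$. This settles the decay exponent both for $K\gg r$ and for $r$ proportional to $K$.

$\bullet$ \emph{The remaining gap}: In large networks the NDT at integer loads is determined within a factor $5/4$, and within $8/7$ when $M=N$. For single antennas and $K=2r+1$ it is determined exactly. The polynomial prefactor of the penalty, and hence the exact NDT for general parameters, is not determined here.

Notations: $[K]=\{1,\ldots,K\}$, and $\binom{a}{b}=0$ for $b>a$. We write $(x)_+=\max\{x,0\}$. The conjugate transpose is $(\cdot)^H$. For a list of variables $h$, $\Q[h]$ and $\Q(h)$ are the polynomials and the rational functions with rational coefficients. Logarithms are to base $2$.

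\section{System Model and Performance Metrics}
We follow \cite{lcw,bww} and allow multiple antennas. There are $K\ge2$ full-duplex nodes, each with $M$ transmit and $N$ receive antennas, and there are $L$ input files. Node $k$ maps the files in a set $\mathcal{L}_k\subseteq[L]$, and every file is mapped at least once. The assignment has computation load at most $r$ if $\sum_k|\mathcal{L}_k|\le rL$.

Mapping a file produces $K$ intermediate values, one for each node. All $KL$ values are independent and uniform, with $F/L$ bits each. Node $k$ needs its own value from every file, which makes $F$ bits in total.

The shuffle takes $T$ time slots. In slot $t$, node $k$ receives
\begin{equation}
\by_k(t)=\sum_{m=1}^{K}\bH_{km}(t)\bx_m(t)+\bz_k(t),
\end{equation}
where $\bH_{km}(t)\in\mathbb{C}^{N\times M}$ and the noise is white complex Gaussian with unit variance. The channel coefficients are i.i.d. over antennas and time, with a bounded density and a finite second moment, and are known to all nodes. Our encoders use only the current coefficients, while the converse allows them to be known in advance. The term with $m=k$ is known to node $k$, which can remove or insert it at will. We keep it for notational convenience.

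The input of a node is a function of the values it has computed and of the channel coefficients, and has average power at most $P$. Each node decodes its missing values from its received signals and its computed values. For a given assignment, let $R(P)$ be the supremum of the ratios $F/T$ at which the error probability can be made to vanish as $T\to\infty$.

\textbf{Definition 1:} The NDT \cite{sts} of an assignment is
\begin{equation}
\tau=\limsup_{P\to\infty}\frac{\log P}{R(P)}.
\end{equation}
The minimum NDT $\tau^*(r)$ is the infimum of $\tau$ over all $L$ and all assignments of load at most $r$. For $1\le r<K$, the \emph{interference penalty} $\delta(r)$ is defined by
\begin{equation}\label{penalty}
\tau^*(r)=\frac{1-r/K}{N}\,\bigl(1+\delta(r)\bigr).
\end{equation}

\textbf{Remark 1:} On average a node lacks at least $(1-r/K)F$ bits, and it receives at most $N$ DoF. Hence $\delta(r)\ge0$, with equality when interference costs nothing. We normalize by the $F$ bits of one node. Normalizing by all $KF$ bits, as in \cite{bww}, divides the NDT by $K$ and leaves the penalty unchanged.

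\textbf{Example 1.} Let $K=4$, $M=N=1$ and $r=2$, with one sixth of the files mapped at each pair of nodes. Nodes $1$ and $2$ invert their $2\times2$ channel to nodes $3$ and $4$, and send each of them a value from the files of $\{1,2\}$. Nodes $3$ and $4$ simultaneously do the same in the other direction. Each node cancels the signals of its own pair, so $\delta(2)=0$. A fifth node would hear all four values as interference.

\section{Main Results}
Throughout this section $r$ is an integer with $1\le r\le K-1$, and
\begin{equation}
\theta=\frac{N}{M+N}.
\end{equation}

\begin{theorem}[Upper Bound]\label{thm upper}
Let $c_n=\binom{NK-1}{n}$, and define $b_n$ by
\begin{equation}\label{bn}
\sum_n b_ny^n=\sum_{m=1}^{r}\binom{K-1}{m}\Bigl[\bigl((1+y)^{M+N}-1\bigr)^m-\bigl((1+y)^N-1\bigr)^m\Bigr].
\end{equation}
Then
\begin{equation}
\delta(r)\le\min_{1\le n\le(M+N)r}\frac{c_n}{b_n}.
\end{equation}
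\end{theorem}

\textbf{Remark 2:} For $M=N=1$, the choice $n=r$ gives, for every $K$,
\begin{equation}\label{siso}
\delta(r)\le\frac{\binom{K-1}{r}}{\binom{2K-2}{r}-\binom{K-1}{r}}\le\frac{1}{2^r-1}.
\end{equation}
Load $7$ therefore brings a network of any size within one percent of the interference-free NDT. With a penalty of $1/r$, the same guarantee takes load $100$.

\begin{theorem}[Lower Bound]\label{thm lower}
For all positive integers $s,\rho$ with $Ms\le N\rho$ and $s+\rho\le K$,
\begin{equation}
\delta(r)\ge\frac{\binom{s}{r}}{\rho\binom{K-1}{r}}\Bigl(K-s-\rho-1+\frac{s}{r}\Bigr).
\end{equation}
\end{theorem}

\textbf{Remark 3:} Theorem \ref{thm lower} combines the multiple-access argument of \cite{bww} with the induction of \cite{cdc}, which accounts for coding among the values exchanged inside the transmitting set. We prove it in full, and we do not claim that it improves on the single-antenna bound stated in \cite{bww}. The advance lies in Theorem \ref{thm upper}.

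\begin{corollary}[Order of the Penalty]\label{cor order}
Let $s_0=\lfloor\theta(K-1)\rfloor$ and $\pi_r=\binom{s_0}{r}/\binom{K-1}{r}$. If $r\le s_0$, then
\begin{equation}\label{order}
\frac{\theta}{r}\,\pi_r\le\delta(r)\le\frac{9r^{5/2}}{1-\theta}\,\pi_r .
\end{equation}
If $r\ge\theta K$, then $\delta(r)=0$.
\end{corollary}

The number $\pi_r\le\theta^r$ is the probability that $r$ nodes drawn from $K-1$ all lie in a fixed set of size $s_0$. The two cases cover every $r$ when $M=N$ or $N=1$, and all but at most one $r$ otherwise.

\begin{corollary}[Multiplicative Gap]\label{cor gap}
Fix $M$, $N$ and $r$. Let $\kappa=\bigl(\frac{r-1}{r-\theta}\bigr)^{r-1}$, with $\kappa=1$ for $r=1$. Then
\begin{equation}\label{large}
\frac{\kappa\,\theta^r}{r(1-\theta)}\le\liminf_{K\to\infty}\delta(r)\le\limsup_{K\to\infty}\delta(r)\le\frac{\theta^r}{1-\theta^r}.
\end{equation}
The ratio of the corresponding bounds on the NDT is at most $5/4$, and at most $8/7$ if $M=N$.
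\end{corollary}

\textbf{Remark 4:} Since $e^{-1}\le\kappa\le1$, the load that a large network needs for penalty $\epsilon$ is $(1+o(1))\log(1/\epsilon)/\log(1/\theta)$ as $\epsilon\to0$. For $r=1$ the bounds in \eqref{large} coincide, and give the $MN/(M+N)$ DoF per node familiar from X networks \cite{sgj}. Table \ref{table1} lists some single-antenna values.

\begin{table}[t]
\centering
\caption{Bounds on the penalty for $M=N=1$ and $K\to\infty$ (rounded).}\label{table1}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$r$ & $1$ & $2$ & $3$ & $5$ & $10$\\ \hline
Achievable in \cite{bww} & $1$ & $0.500$ & $0.333$ & $0.2000$ & $0.10000$\\ \hline
Achievable by Theorem \ref{thm upper} & $1$ & $0.333$ & $0.143$ & $0.0323$ & $0.00098$\\ \hline
Lower bound of Theorem \ref{thm lower} & $1$ & $0.167$ & $0.053$ & $0.0078$ & $0.00012$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{prop exact}
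If $M=N=1$ and $K=2r+1$, then $\delta(r)=1/\bigl(r\binom{2r}{r}\bigr)$.
\end{proposition}

Section IV proves Theorem \ref{thm upper}, and Section V derives the upper bounds in the corollaries. Section VI proves Theorem \ref{thm lower} and completes the corollaries. Proposition \ref{prop exact} is proved in Appendix B.

\section{File Assignment and Delivery Scheme}
We use the symmetric assignment of \cite{cdc}: the files are divided into $\binom Kr$ equal groups, one for each set $\cS$ of $r$ nodes. For $k\notin\cS$, let $W_{k,\cS}$ be the block of values that node $k$ needs from the group of $\cS$. It is known to every node in $\cS$, on both its transmit side and its receive side. We call the channel with these messages the \textbf{full-duplex cooperative X-multicast channel}.

\begin{lemma}\label{lem dof}
For every $1\le n\le(M+N)r$, this channel supports any DoF per node below $Nb_n/(b_n+c_n)$, shared equally by the messages.
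\end{lemma}

Each node lacks $(1-r/K)F$ bits, so Theorem \ref{thm upper} follows from Lemma \ref{lem dof} and \eqref{penalty}. The rest of this section proves the lemma.

\subsection{Beamforming with Rational Functions}
Let $i$ range over the $MK$ transmit antennas and $j$ over the $NK$ receive antennas. We regard the channel coefficients $h=(h_{ji})$ as variables, and allow a finite list $\lambda$ of auxiliary variables.

Consider finitely many data streams. Each stream $a$ is intended for one receive antenna and is known at some of the other nodes. Its beam is a list of functions $f_{i,a}\in\Q(h,\lambda)$, where $f_{i,a}=0$ unless the node of antenna $i$ knows the stream. The stream arrives at antenna $j$ along
\begin{equation}
g_{j,a}=\sum_ih_{ji}f_{i,a}.
\end{equation}
The next lemma is a convenient form of the principle behind \cite{cj}.

\begin{lemma}\label{lem sample}
Suppose that every receive antenna $j$ has $B$ intended streams and a $\Q$-subspace $\cV_j\subset\Q(h,\lambda)$ of dimension at most $C$, where $B+C\ge2$, such that
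\begin{enumerate}
\item $g_{j,a}\in\cV_j$ whenever stream $a$ is neither intended for $j$ nor known at the node of $j$;
\item the $B$ functions $g_{j,a}$ of the intended streams are linearly independent over $\Q$ modulo $\cV_j$.
\end{enumerate}
Then all streams can simultaneously carry $1/(B+C)$ DoF each.
\end{lemma}

\emph{Proof}: See Appendix A.

\subsection{Splitting into Cooperation and Multicast Groups}
Let $\Lambda$ be the exterior algebra over $\Q[h]$ with a generator $u_i$ for each transmit antenna and a generator $v_j$ for each receive antenna. Thus the generators anticommute and have square zero. A \emph{pattern} of order $n$ is a product of $n$ distinct generators, taken in a fixed order. The patterns form a basis of $\Lambda$. The \emph{support} of a pattern is the set of nodes whose antennas occur in it.

For a receive antenna $j$ of node $k$, let $\mathcal{P}_j$ be the set of patterns of order $n$ that contain at least one $u_i$ and whose support has at most $r$ nodes and excludes $k$. A node in the support contributes a nonempty subset of its $M+N$ generators. Counting these choices and removing the patterns without any $u_i$ gives \eqref{bn}. Hence $|\mathcal{P}_j|=b_n$, which is positive for $1\le n\le(M+N)r$.

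Fix an integer $\ell\ge1$. Let $d_\ell=\binom{\ell+MNK^2}{\ell}$ be the number of monomials in $h$ of degree at most $\ell$. We create a stream $a=(j,\mu,w)$ for every receive antenna $j$, every $\mu\in\mathcal{P}_j$ and every such monomial $w$. It is intended for $j$ and is treated as known at the support of $\mu$. Its \emph{label} is
\begin{equation}\label{label}
\Phi_a=w\,v_j\,\mu\in\Lambda .
\end{equation}
The factors $u_i$ of the label name the cooperation group of the stream, and the other generators name its multicast group.

The rate of this stream is divided equally among the messages $W_{k,\cS}$ for which $k$ is the node of $j$ and $\cS$ contains the support of $\mu$. The nodes in the support then do know its data. The construction is invariant under permutations of the nodes, so all messages obtain the same rate when all streams do.

\subsection{Interference Neutralization}
Introduce the new generators
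\begin{equation}\label{qdef}
q_i=u_i+\sum_jh_{ji}v_j .
\end{equation}
The products of distinct $q_i$ and $v_j$ form a second basis of $\Lambda$, which we call the $q$-basis. The $q$-degree of a basis element is its number of factors $q_i$. Let $\Pi$ be the projection onto $q$-degree $0$. It substitutes $-\sum_jh_{ji}v_j$ for each $u_i$.

A \emph{contraction} is a $\Q[h]$-linear map $\partial$ that sends the generators to scalars and satisfies $\partial(\phi\chi)=(\partial\phi)\chi+(-1)^{m}\phi\,\partial\chi$ for $\phi$ of order $m$. It is determined by its values on the generators. Let $\partial_i$ and $\nabla_j$ be the contractions dual to $(q_i,v_j)$. That is, $\partial_iq_i=1$, $\nabla_jv_j=1$, and their values on the other generators of this list are zero. Put
\begin{equation}
\Delta_j=\nabla_j+\sum_ih_{ji}\partial_i .
\end{equation}
By \eqref{qdef}, $\partial_i$ and $\Delta_j$ are dual to $(u_i,v_j)$. Up to sign, $\partial_i$ therefore deletes $u_i$ from a pattern and $\Delta_j$ deletes $v_j$. Each gives zero if that factor is absent.

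Antenna $i$ is able to send along $\partial_i\Phi_a$, which vanishes outside the cooperation group. We would like antenna $j$ to receive along $\Delta_j\Phi_a$, which vanishes outside the multicast group. The next lemma achieves this up to a residual term that involves no $u_i$.

\begin{lemma}\label{lem key}
There is an invertible $\Q$-linear map $\Omega:\Lambda\to\Lambda$ such that, for every $\Phi\in\Lambda$ and every $j$,
\begin{equation}\label{key}
\sum_ih_{ji}\,\Omega(\partial_i\Phi)=\Omega\bigl(\Delta_j\Phi-\nabla_j\Pi\Phi\bigr).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Define $\Q[h]$-linear operators $G_{ji}$ by
\begin{equation}
G_{ji}\phi=\frac{1}{p+1}\,\nabla_j(q_i\phi)\qquad\text{for $\phi$ of $q$-degree $p$.}
\end{equation}
In the $q$-basis they have constant rational matrices, and each raises the $q$-degree by one. We first show that the operator-valued channel $h_{ji}+G_{ji}$ has the desired effect, and then show that the actual channel can imitate it.

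\emph{(1) The modified channel.} If $\Phi$ has $q$-degree $p\ge1$, then $\partial_i\Phi$ has $q$-degree $p-1$. Euler's formula $\sum_iq_i\partial_i\Phi=p\Phi$ gives $\sum_iG_{ji}\partial_i\Phi=\nabla_j\Phi$. If $p=0$, this sum is zero. For arbitrary $\Phi$ it follows that
\begin{equation}\label{modified}
\sum_i(h_{ji}+G_{ji})\partial_i\Phi=\sum_ih_{ji}\partial_i\Phi+\nabla_j(\Phi-\Pi\Phi)=\Delta_j\Phi-\nabla_j\Pi\Phi .
\end{equation}

\emph{(2) Commutativity.} The contractions $\nabla_j$ and the left multiplications by the $q_i$ all anticommute with one another, because $\nabla_j(q_i)=0$. Hence the composite operators $\nabla_jq_i$ commute. On $q$-degree $p$,
\begin{equation}
G_{ji}G_{j'i'}=\frac{(\nabla_jq_i)(\nabla_{j'}q_{i'})}{(p+1)(p+2)}=G_{j'i'}G_{ji}.
\end{equation}

\emph{(3) Imitation.} Let $\partial/\partial h_{ji}$ act on the coefficients in the $q$-basis, and set
\begin{equation}
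D=\sum_{j,i}G_{ji}\frac{\partial}{\partial h_{ji}} .
\end{equation}
This operator raises the $q$-degree, so it is nilpotent. Thus $\Omega=\exp(-D)$ is a finite sum, with inverse $\exp(D)$. By the product rule, $Dh_{ji}=h_{ji}D+G_{ji}$ as operators. Moreover, $D$ commutes with every $G_{ji}$, since these have constant matrices and commute with each other. Induction gives $D^mh_{ji}=h_{ji}D^m+mG_{ji}D^{m-1}$. Dividing by $m!$ and summing yields $\exp(D)h_{ji}=(h_{ji}+G_{ji})\exp(D)$, that is,
\begin{equation}
h_{ji}\,\Omega=\Omega\,(h_{ji}+G_{ji}).
\end{equation}
Applying $\Omega$ to \eqref{modified} now proves \eqref{key}.
\end{IEEEproof}

\subsection{Precoding and Decoding}
Take one auxiliary variable for each element of the $q$-basis. This identifies $\Lambda$, as a $\Q[h]$-module, with the polynomials in $(h,\lambda)$ that are linear forms in $\lambda$. Choose the beams
\begin{equation}
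f_{i,a}=\Omega(\partial_i\Phi_a).
\end{equation}
They are admissible, because $\partial_i\Phi_a=0$ unless $u_i$ occurs in the pattern of $a$. Lemma \ref{lem key} gives
\begin{equation}\label{arrival}
g_{j,a}=\Omega(\Delta_j\Phi_a)-\Omega(\nabla_j\Pi\Phi_a).
\end{equation}

Let $\mathcal{C}_j$ be the $\Q$-span of the elements $w'\nu$, where $w'$ is a monomial in $h$ of degree at most $\ell+n$, and $\nu$ is a product of $n$ distinct generators $v_{j'}$ with $j'\ne j$. Put $\cV_j=\Omega(\mathcal{C}_j)$. Its dimension is $C=c_nd_{\ell+n}$.

For every stream $a$, the element $\Pi\Phi_a$ has order $n+1$ and involves only receive generators. Its coefficients have degree at most $\ell+n$, since at most $n$ factors $u_i$ are substituted. Applying $\nabla_j$ removes $v_j$. The second term of \eqref{arrival} therefore lies in $\cV_j$ \emph{for every stream, whatever the size of its cooperation group}. We now check the two conditions of Lemma \ref{lem sample}.

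\emph{(1) Interfering streams.} Suppose that $a$ is neither intended for $j$ nor known at the node of $j$. Then $v_j$ does not occur in \eqref{label}, so $\Delta_j\Phi_a=0$ and $g_{j,a}\in\cV_j$.

\emph{(2) Intended streams.} For $a=(j,\mu,w)$ we have $\Delta_j\Phi_a=w\mu$. Every $\mu\in\mathcal{P}_j$ contains some $u_i$, while the patterns occurring in $\mathcal{C}_j$ contain none. The $B=b_nd_\ell$ elements $w\mu$ are thus linearly independent over $\Q$ modulo $\mathcal{C}_j$. As $\Omega$ is invertible, the $g_{j,a}$ are independent modulo $\cV_j$.

By Lemma \ref{lem sample}, the DoF of each node is
\begin{equation}
\frac{NB}{B+C}=\frac{Nb_n}{b_n+c_nd_{\ell+n}/d_\ell}.
\end{equation}
Since $d_{\ell+n}/d_\ell\to1$ as $\ell\to\infty$, Lemma \ref{lem dof} and Theorem \ref{thm upper} are proved.

\section{Optimization of the Pattern Order and Connection with Memory Sharing}
The best order $n$ depends on how $r$ compares with $K$. We consider three choices.

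First let $n=r$. The restriction on the size of the support is then automatic, so
\begin{equation}
\frac{c_r}{b_r}=\frac{\binom{NK-1}{r}}{\binom{(M+N)(K-1)}{r}-\binom{N(K-1)}{r}} .
\end{equation}
This tends to $\theta^r/(1-\theta^r)$ as $K\to\infty$, which is the upper bound in \eqref{large}. It also gives \eqref{siso}, because $\binom{2K-2}{r}\ge2^r\binom{K-1}{r}$.

Next suppose that $r\ge\theta K$, and let $n=(M+N)r$. Then $n\ge NK$, so $c_n=0$ and $\delta(r)=0$. For single antennas this recovers the threshold of \cite{lcw}.

Finally suppose that $r\le s_0$. Here we find a good order by averaging. For every $y>0$,
\begin{equation}
\min_n\frac{c_n}{b_n}\le\frac{\sum_nc_ny^n}{\sum_nb_ny^n}\le\frac{(1+y)^{NK}}{\sum_nb_ny^n}.
\end{equation}
Write $1+\xi=(1+y)^{M+N}$. Concavity gives $(1+y)^N-1=(1+\xi)^\theta-1\le\theta\xi$. Also, $(1+y)^{NK}=(1+\xi)^{\theta K}$ and $\theta K<s_0+2$. Keeping only the term $m=r$ of \eqref{bn}, we obtain
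\begin{equation}
\delta(r)\le\frac{(1+\xi)^{s_0+2}}{(1-\theta^r)\binom{K-1}{r}\xi^r}.
\end{equation}
Choose $\xi=r/(s_0+2-r)$ and put $\alpha=r/(s_0+2)$. The standard bound \cite[Lemma 17.5.1]{cover} implies
\begin{equation}
\binom{s_0+2}{r}\frac{\xi^r}{(1+\xi)^{s_0+2}}=\binom{s_0+2}{r}\alpha^r(1-\alpha)^{s_0+2-r}\ge\frac1{\sqrt{8r}} .
\end{equation}
Since $s_0\ge r$, we also have $\binom{s_0+2}{r}/\binom{s_0}{r}\le(r+1)(r+2)/2\le3r^2$. Hence $\delta(r)\le3\sqrt8\,r^{5/2}\pi_r/(1-\theta)$, which proves the upper bound in \eqref{order}.

Fractional loads are handled by the analogue of memory sharing. Divide the files into two parts, assign them with different integer loads, and shuffle them one after the other. Both the load and the NDT are then averaged. Thus $\tau^*$ lies below the linear interpolation of its upper bounds at the integers, with $\tau^*(K)=0$.

\section{Converse and Multiplicative Gap}
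\subsection{Converse}
Fix any assignment and any sequence of codes with vanishing error probability. For a nonempty $\cS\subseteq[K]$ and $k\notin\cS$, let $W_{k,\cS}$ be the block of values for node $k$ from the files mapped at exactly $\cS$. Its size $F_\cS$ does not depend on $k$. Let $\cW$ be the set of all these blocks, $\cA_k$ the set of those available at node $k$, and $\cD_k$ the set of those demanded by node $k$.

All information quantities below are conditioned on the channel coefficients and on the values outside $\cW$. Signals without a time index comprise all $T$ slots. We write $a\gtrsim b$ for $a\ge b-O(T)-o(F)$, where the constant in $O(T)$ does not depend on $P$.

Let $\tx_m$ be $\bx_m$ plus fresh white Gaussian noise of unit variance, and let $\tx=(\tx_1,\ldots,\tx_K)$. For a set of blocks $\cG$ and a collection $\mathbf{o}$ of the signals $\by_k$ and $\tx_m$, put
\begin{equation}
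J(\mathbf{o}\mid\cG)=I(\cW;\mathbf{o}\mid\cG).
\end{equation}
This is the conditional differential entropy of $\mathbf{o}$ minus the entropy of its noise. It is therefore subadditive in $\mathbf{o}$ and does not increase when $\cG$ is enlarged.

\begin{lemma}\label{lem conv}
The following hold.
\begin{enumerate}
\item $NT\log P\gtrsim H(\cD_k)+J(\by_k\mid\cA_k\cup\cD_k)$ for every $k$.
\item If $\cG\supseteq\cA_k$, then $J(\tx\mid\cG)\gtrsim H(\cD_k\mid\cG)+J(\tx\mid\cG\cup\cD_k)$.
\item If $\cT,\cR$ are disjoint sets of nodes with $M|\cT|\le N|\cR|$, and $\cG\supseteq\cA_m$ for all $m\notin\cT$, then $J(\by_\cR\mid\cG)\gtrsim J(\tx\mid\cG)$.
\end{enumerate}
\end{lemma}

\emph{Proof}: See Appendix C.

For a nonempty set of nodes $\cU$, let $\cG_\cU$ consist of the blocks $W_{k,\cS}$ with $\cS\cup\{k\}\not\subseteq\cU$, and put $J_\cU=J(\tx\mid\cG_\cU)$. Following \cite{cdc}, we show by induction on $|\cU|$ that
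\begin{equation}\label{induct}
J_\cU\gtrsim\sum_{\cS\subseteq\cU}F_\cS\,\frac{|\cU|-|\cS|}{|\cS|},
\end{equation}
where sums over $\cS$ exclude the empty set. The case $|\cU|=1$ is trivial.

Let $|\cU|\ge2$ and $k\in\cU$. The difference $J_\cU-J(\tx_k\mid\cG_\cU)$ is the entropy of $(\tx_m)_{m\ne k}$ given $\tx_k$ and $\cG_\cU$, minus the entropy of their noise. Condition further on $\cA_k$, after which $\tx_k$ reveals only its own noise. Part 2 of Lemma \ref{lem conv} then gives
\begin{equation}\label{step}
J_\cU-J(\tx_k\mid\cG_\cU)\ge J(\tx\mid\cG_\cU\cup\cA_k)\gtrsim\sum_{\cS\subseteq\cU\setminus\{k\}}F_\cS+J_{\cU\setminus\{k\}} .
\end{equation}
The inputs outside $\cU$ are determined by $\cG_\cU$, so subadditivity gives $\sum_{k\in\cU}J(\tx_k\mid\cG_\cU)\ge J_\cU$. Summing \eqref{step} over $k\in\cU$ and using the induction hypothesis yields
\begin{equation}
(|\cU|-1)J_\cU\gtrsim\sum_{\cS\subseteq\cU}F_\cS\,(|\cU|-|\cS|)\Bigl(1+\frac{|\cU|-1-|\cS|}{|\cS|}\Bigr),
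\end{equation}
which is \eqref{induct}.

Now take disjoint sets with $|\cT|=s$ and $|\cR|=\rho$. Let $\cG$ contain every block except the $W_{k,\cS}$ with $\cS\subseteq\cT$ and $k\notin\cR$. It contains $\cA_m$ for $m\notin\cT$ and $\cD_k$ for $k\in\cR$. We obtain
\begin{subequations}
\begin{align}
N\rho T\log P-\sum_{k\in\cR}H(\cD_k)&\gtrsim J(\by_\cR\mid\cG)\label{ca}\\
&\gtrsim J(\tx\mid\cG)\label{cb}\\
&\gtrsim(K-s-\rho)\sum_{\cS\subseteq\cT}F_\cS+J_\cT\label{cc}\\
&\gtrsim\sum_{\cS\subseteq\cT}F_\cS\Bigl(K-s-\rho-1+\frac{s}{|\cS|}\Bigr).\label{cd}
\end{align}
\end{subequations}
Here \eqref{ca} uses part 1 of Lemma \ref{lem conv}, monotonicity and subadditivity. Step \eqref{cb} is part 3. Step \eqref{cc} applies part 2 to each node outside $\cT\cup\cR$ in turn, and \eqref{cd} is \eqref{induct}.

Let $\beta_m$ be the fraction of files mapped at exactly $m$ nodes, so that $\sum_mm\beta_m\le r$. Average over all pairs $(\cT,\cR)$, divide by $\rho F$, and let $T\to\infty$ and then $P\to\infty$. The result is
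\begin{equation}\label{avg}
N\tau\ge\sum_{m=1}^{K}\beta_m\Bigl(1-\frac mK+\psi(m)\Bigr),\qquad
\psi(m)=\frac{\binom sm}{\rho\binom Km}\Bigl(K-s-\rho-1+\frac sm\Bigr)_+ .
\end{equation}

It remains to eliminate the $\beta_m$. The ratio $\binom sm/\binom Km$ is the probability that the first $m$ nodes of a random ordering lie in $\cT$. By symmetry, its decrease from $m$ to $m+1$ is the probability that the first node lies outside $\cT$ and the next $m$ lie inside. This decrease is nonincreasing in $m$, so the ratio is convex. Thus $\psi$ is a product of two nonnegative, nonincreasing, convex sequences, and it has the same three properties. Jensen's inequality turns \eqref{avg} into
\begin{equation}\label{final}
N\tau^*(r)\ge1-\frac rK+\psi(r).
\end{equation}
This also holds for fractional $r$ if $\psi$ is interpolated linearly. For integer $r$ we have $(1-r/K)\binom Kr=\binom{K-1}{r}$, and Theorem \ref{thm lower} follows.

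\subsection{Multiplicative Gap}
For Corollary \ref{cor order}, take $s=s_0\ge r$ and $\rho=\lceil Ms/N\rceil$. The definition of $s_0$ gives $\rho\le K-1-s$. Also $\rho\le Ms/N+1\le s/\theta$. Theorem \ref{thm lower} therefore gives $\delta(r)\ge s\pi_r/(\rho r)\ge\theta\pi_r/r$. Together with Section V, this proves the corollary.

For Corollary \ref{cor gap}, fix $0<x<\theta$, and take $s=\lfloor xK\rfloor$ and $\rho=\lceil Ms/N\rceil$. Then
\begin{equation}
\liminf_{K\to\infty}\delta(r)\ge\frac{\theta}{1-\theta}\,x^{r-1}\Bigl(1-\frac x\theta+\frac xr\Bigr).
\end{equation}
Choosing $x=\theta(r-1)/(r-\theta)$, or letting $x\to0$ when $r=1$, gives the lower bound in \eqref{large}.

Let $\Gamma$ be the ratio of the two NDT bounds, and let $\sigma=(1+\theta+\cdots+\theta^{r-1})/r$. Then
\begin{equation}
1-\frac1\Gamma=\theta^r(1-\kappa\sigma).
\end{equation}
We show that the right side is at most $1/5$.
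\begin{enumerate}
\item For $r=1$ it is zero.
\item For $r=2$ it equals $3\theta^2(1-\theta)/(4-2\theta)$. If $\theta\le8/9$, then $15\theta^2(1-\theta)\le20/9\le4-2\theta$. If $\theta>8/9$, then $15\theta^2(1-\theta)<2<4-2\theta$.
\item For $r\ge3$ we have $\kappa\ge e^{-(1-\theta)}\ge\theta$, and $\sigma\ge\theta^{(r-1)/2}$ by the arithmetic-geometric mean inequality. With $\eta=\theta^r$, the right side is at most $\eta(1-\eta^{2/3})\le\frac25\bigl(\frac35\bigr)^{3/2}<\frac15$.
\end{enumerate}
Hence $\Gamma\le5/4$. If $\theta=1/2$, the right side equals $1/8$ for $r=2$ and is at most $\theta^r\le1/8$ for $r\ge3$, so $\Gamma\le8/7$. This proves Corollary \ref{cor gap}.

\section{Extension to Static Channels}
The exponential decay does not depend on fading.

\begin{theorem}[Static Channels]
Suppose that the channel coefficients do not vary with time. Then all results of Section III hold for Lebesgue-almost every channel matrix.
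\end{theorem}

\begin{IEEEproof}
The proof of Lemma \ref{lem conv} applies whenever every square submatrix of the channel is invertible. So only Lemma \ref{lem sample} needs a new proof. We use real interference alignment \cite{real}, in the complex form used in \cite{mnic}.

We need the following consequence of Kleinbock's theorem \cite[Theorem 1.1]{kleinbock}. Let $\varphi_1,\ldots,\varphi_m$, $m\ge2$, be complex analytic functions on a connected open set that are linearly independent over $\mathbb{R}$. Then, for almost every point $\omega$ and every $\epsilon>0$, there is $c>0$ such that
\begin{equation}\label{dioph}
\Bigl|\sum_lp_l\varphi_l(\omega)\Bigr|\ge c\,\bigl(\max_l|p_l|\bigr)^{-(m-2)/2-\epsilon}
\end{equation}
for every nonzero integer vector $(p_l)$. This is the extremality of the map $(\varphi_2/\varphi_1,\ldots,\varphi_m/\varphi_1)$.

Fix $\omega=(h,\lambda)$. In each slot, stream $a$ carries an integer $\zeta_a\in[-Q,Q]$, and antenna $i$ sends
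\begin{equation}
\frac{\gamma\sqrt P}{Q}\sum_a\zeta_af_{i,a}(\omega),
\end{equation}
where the constant $\gamma>0$ enforces the power constraint. Antenna $j$ subtracts the streams known at its node. The remaining $g_{j,a}$ generate a free abelian group of rank $m\le B+C$. Let $\varphi_1,\ldots,\varphi_m$ be a basis of it. As in Appendix A, these functions are linearly independent over $\mathbb{C}$.

The noiseless observation is $\gamma\sqrt P/Q$ times an integer combination of the $\varphi_l(\omega)$, with coefficients $O(Q)$. For almost every $\omega$, distinct combinations are separated by at least a constant times $\sqrt P\,Q^{-(B+C)/2-\epsilon}$. This follows from \eqref{dioph}, and is immediate if $m=1$ because $B+C\ge2$. With $Q=\lfloor P^{1/(B+C+4\epsilon)}\rfloor$ the separation tends to infinity. The combination is then decoded with probability tending to one, and it determines the intended symbols by conditions 1 and 2 of Lemma \ref{lem sample}.

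By Fano's inequality, an outer code gives each stream $1/(B+C+4\epsilon)$ DoF. Let $\epsilon\to0$. By Fubini's theorem, a suitable $\lambda$ exists for almost every $h$. Only countably many schemes are used, so one null set covers all exceptions.
\end{IEEEproof}

\section{Conclusion}
We have shown that the interference penalty of wireless MapReduce decays exponentially in the computation load, and have determined it up to polynomial factors in that load. In a large network the base of the exponential is $N/(M+N)$. The gain comes from serving the cooperation and multicast groups of all sizes together, so that the cost of their interference is paid once.

Two questions remain. The first is the exact prefactor, for which the bounds in \eqref{large} differ by a factor of order $r$. The second concerns block length. Like other asymptotic alignment schemes, ours needs global channel knowledge and very long symbol extensions, and we do not know how much of the gain survives with short ones.

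\section*{Appendix A: Proof of Lemma \ref{lem sample}}
Draw Gaussian vectors $\lambda(t)$ independently over time as part of the random code, and put $\omega(t)=(h(t),\lambda(t))$. In each block of $B+C$ slots, stream $a$ carries one symbol $\zeta_a$ from a complex Gaussian codebook of power $P$. Antenna $i$ sends
\begin{equation}
\gamma(t)\sum_a\zeta_af_{i,a}(\omega(t)),\qquad
\gamma(t)=\Bigl(1+\sum_{i,a}|f_{i,a}(\omega(t))|^2\Bigr)^{-1/2}.
\end{equation}
This is defined almost surely and meets the power constraint.

Fix a receive antenna $j$. Let $\varphi_1,\ldots,\varphi_m$, $m\le B+C$, consist of the $B$ intended functions $g_{j,a}$ followed by a basis of $\cV_j$. They are linearly independent over $\Q$. Clearing denominators and comparing coefficients shows that they are also independent over $\mathbb{C}$. The vectors $(\varphi_l(\omega))_l$ therefore span $\mathbb{C}^m$ as $\omega$ varies. Hence $\det[\varphi_l(\omega(t))]_{t,l=1}^{m}$ is a nonzero rational function of $\omega(1),\ldots,\omega(m)$, and its value is almost surely nonzero.

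The receiver subtracts the streams it knows and divides by $\gamma(t)$. It is left with noisy samples of a linear combination of the $\varphi_l$, whose first $B$ coefficients are the intended symbols. Inverting the matrix above gives each such symbol plus Gaussian noise. The noise variance $V$ depends on the block's values of $\omega(t)$ but not on $P$, and is almost surely finite. Coding across blocks achieves $\E\log(1+P/V)$ bits per block. By Fatou's lemma this is at least $(1-o(1))\log P$, which proves the lemma.

\section*{Appendix B: Proof of Proposition \ref{prop exact}}
The lower bound is Theorem \ref{thm lower} with $s=\rho=r$. For achievability we neutralize each stream at all but one of the nodes that cannot cancel it, and align the remainder. The same device is used for cache-aided networks in \cite{mnic,xu}.

For a message $W_{k,\cS}$, the set $\cQ=[K]\setminus(\cS\cup\{k\})$ has $r$ nodes. Let $\bH_{\cQ,\cS}$ be the $r\times r$ channel from $\cS$ to $\cQ$. Split the message into $r$ streams, whose beams on $\cS$ are the columns of $\bH_{\cQ,\cS}^{-1}$. Each stream arrives along $0$ or $1$ at every node of $\cQ$. We may therefore take each $\cV_k$ to be the constants, so that $C=1$ and $B=r\binom{2r}{r}$.

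To check condition 2 of Lemma \ref{lem sample}, fix $k$ and suppose that
\begin{equation}
\sum_{\cS\not\ni k}\frac{\bH_{k,\cS}\,\mathrm{adj}(\bH_{\cQ,\cS})\,\mathbf{a}_\cS}{\det\bH_{\cQ,\cS}}
\end{equation}
is constant for some vectors $\mathbf{a}_\cS\in\Q^r$, where $\cQ$ depends on $\cS$ as above. The denominators are irreducible and pairwise nonproportional, so each must divide its own numerator. That numerator has degree at most $r-1$ in the entries of $\bH_{\cQ,\cS}$, and hence is zero. Its coefficients with respect to $\bH_{k,\cS}$ give $\mathrm{adj}(\bH_{\cQ,\cS})\mathbf{a}_\cS=0$, so $\mathbf{a}_\cS=0$. Lemma \ref{lem sample} now yields $\delta(r)\le C/B$, as required.

\section*{Appendix C: Proof of Lemma \ref{lem conv}}
By Fano's inequality, whenever $\cG\supseteq\cA_k$,
\begin{equation}\label{fano}
I(\cD_k;\by_k\mid\cG)\gtrsim H(\cD_k\mid\cG).
\end{equation}

\emph{Part 1.} We have $J(\by_k\mid\cA_k)\le NT\log P+O(T)$ for $P\ge1$. This follows from the Gaussian entropy bound, the inequality $\log(1+ab)\le\log(1+a)+\log(1+b)$ applied to the channel gain and the input power, and Jensen's inequality. Now use
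\begin{equation}
J(\by_k\mid\cA_k)=I(\cD_k;\by_k\mid\cA_k)+J(\by_k\mid\cA_k\cup\cD_k),
\end{equation}
together with \eqref{fano} and the independence of $\cD_k$ and $\cA_k$.

\emph{Part 2.} The difference $\by_k-\sum_m\bH_{km}\tx_m$ consists of noise only. Hence
\begin{equation}
I(\cD_k;\by_k\mid\tx,\cG)\le T\,\E\log\det\Bigl(\mathbf{I}+\sum_m\bH_{km}\bH_{km}^H\Bigr)=O(T).
\end{equation}
With \eqref{fano} this gives $I(\cD_k;\tx\mid\cG)\gtrsim H(\cD_k\mid\cG)$. The chain rule proves the claim.

\emph{Part 3.} The inputs outside $\cT$ are determined by $\cG$. Let $\bB(t)$ be the square matrix formed by a fixed choice of $M|\cT|$ rows of the channel from $\cT$ to $\cR$. From $\by_\cR$ and $\cG$ one can compute $\bx_\cT(t)+\bB(t)^{-1}\bz'(t)$, where $\bz'(t)$ is the noise at the chosen antennas. Therefore
\begin{equation}
J(\tx\mid\cG)-J(\by_\cR\mid\cG)\le I(\cW;\tx_\cT\mid\by_\cR,\cG)\le T\,\E\log\frac{\det(\mathbf{I}+\bB^H\bB)}{|\det\bB|^2}.
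\end{equation}
It remains to show that $\E\log|\det\bB|>-\infty$. A coefficient $\chi$ with a bounded density satisfies $\inf_{c\in\mathbb{C}}\E\log|\chi+c|>-\infty$. The determinant is affine in a corner entry, with the complementary minor as its slope. Conditioning on the other entries and using induction on the size of $\bB$ completes the proof.

\end{document}
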